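\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Optimal order finite differences in Lipschitz domains]{Optimal order finite difference approximation of elliptic boundary-value problems in Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every consistent elliptic difference operator on a Cartesian grid keeps its full accuracy in every bounded Lipschitz domain $\Omega\subset\R^n$, once it is suitably closed at the boundary. For a strongly elliptic system of order $2m$, a stencil of order of accuracy $r$, and a generalized solution in $H^s(\Omega)$ with $m\le s\le m+r$, the error in the discrete $H^m$ norm is $O(h^{s-m})$. The integers $m,r\ge1$ and $n\ge2$ are arbitrary. For the Dirichlet problem the closure is the ghost point method, with least-squares extrapolation from a sufficiently large but bounded number of grid points. For this scheme we also obtain error bounds of order $r$ in the maximum norm, in $C^1$ domains and in several other cases, without a maximum principle. A second closure covers natural, simply supported and mixed boundary conditions.
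\end{abstract}
\maketitle

\section{Introduction}

Finite difference schemes on Cartesian grids are among the simplest methods for the elliptic problems of continuum mechanics, such as the Poisson equation, the Lam\'e system and the equation of a thin plate. Their convergence theory for generalized solutions is presented in the monograph of Jovanovi\'c and S\"uli \cite{JS14}. For an equation of order $2m$ whose solution lies in $H^s$, that theory aims at an error of order $h^{s-m}$ in the discrete $H^m$ norm, up to the order of accuracy of the stencil. M\"uller, Schweiger and S\"uli \cite{MSS19} reached this aim for the clamped biharmonic problem in $(0,1)^n$, with the standard second-order stencil and $\frac12\max(5,n)<s\le4$. They left the extension to polyharmonic operators open. Both their boundary conditions and their proof use that the faces of the cube lie in grid hyperplanes.

Much less is known when the boundary cuts the grid, even for smooth solutions. Thom\'ee \cite{Tho64} treated elliptic difference operators of any order with zero values outside the domain, and obtained the rate $h^{1/2}$. For fourth-order equations in the plane, Zl\'amal \cite{Zla67} reached $h^{3/2}$ in the discrete $H^2$ norm, and Bramble \cite{Bra66} reached second order in weaker norms. For scalar second-order equations one can use the discrete maximum principle, see for example \cite{BHT69}. In this way Han and Sim \cite{HS25} recently proved sixth-order convergence in smooth planar domains, for specially designed stencils. In computations it is common to keep a given high-order stencil and to supply the missing values outside the domain, the ghost values, by polynomial extrapolation \cite{GF05,CLP20,GPR25,CCCP26}. High convergence rates are observed. However, as is pointed out in \cite[Section 1]{HS25} for the schemes of \cite{GF05,CLP20}, a proof of convergence has been missing. For a recent second-order scheme for the Neumann problem see \cite{DLLVW26}. Galerkin methods on unfitted grids do have optimal error bounds, see \cite{HRW01,LL26}, but there the stencil is dictated by the trial space.

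The purpose of this paper is to show that the geometry imposes no loss of accuracy. We allow any strongly elliptic system with smooth coefficients, any consistent elliptic stencil, any dimension and any bounded Lipschitz domain. We obtain the rate $h^{s-m}$ in the whole range $m\le s\le m+r$, where $r$ is the order of accuracy of the stencil. The main observation concerns the Dirichlet problem. Suppose that the ghost values come from a polynomial that satisfies the boundary conditions and is fitted to all grid values within distance $Kh$. Then the scheme differs from Thom\'ee's stable but inaccurate scheme by an operator of norm $O(K^{-1/2})$, while its order of consistency does not depend on $K$. A large fixed $K$ therefore gives stability and accuracy at once.

The rest of this section contains the statements, an outline of the proofs, and our notation. In Section \ref{s:flux} we write the difference operator in a divergence form with accurate fluxes. Section \ref{s:zero} treats the scheme with zero ghost values, and in Section \ref{s:ghost} we estimate the extrapolated ones. Section \ref{s:general} contains the closure for other boundary conditions. The main theorems are proved in Section \ref{s:proofs}. An appendix provides the Liouville theorems needed for the maximum norm bounds.

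\subsection{Main results}
Let $n\ge2$, let $\Omega\subset\R^n$ be a bounded Lipschitz domain, and put $\Gamma:=\partial\Omega$ and $\Omega^h:=\Omega\cap(h\Z)^n$. Distances are measured in the maximum norm, and $Q_R(x):=x+(-R,R)^n$. The unknown functions take values in $\R^N$. For $m\ge1$ let
\[
Lu:=\sum_{|\alpha|,|\beta|\le m}(-1)^{|\alpha|}\partial^\alpha(a_{\alpha\beta}\partial^\beta u),\qquad
a(u,v):=\sum_{|\alpha|,|\beta|\le m}\int_\Omega a_{\alpha\beta}\partial^\beta u\cdot\partial^\alpha v\ud x,
\]
where the real $N\times N$ matrices $a_{\alpha\beta}$ belong to $C_b^\infty(\R^n)$, the smooth functions with bounded derivatives of all orders. Consider a difference operator
\begin{equation}\label{eq:Lh}
L_hV(x):=h^{-2m}\sum_{z\in\Z^n,\ |z|_\infty\le\ell}c_z(x,h)V(x+hz),
\end{equation}
with real matrices $c_z\in C_b^\infty(\R^n\times[0,1])$ and $\ell\ge m$. Throughout the paper we assume that it is accurate of some integer order $r\ge1$ and elliptic:
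\begin{itemize}
\item[(A1)] $L_hq(x)=Lq(x)+O(h^r)$ as $h\to0$, for every polynomial $q$ and every $x$;
\item[(A2)] $\operatorname{Re}\sum_z e^{iz\cdot\xi}c_z(x,0)\eta\cdot\bar\eta\ge c|\xi|^{2m}|\eta|^2$ for some $c>0$ and all $x\in\R^n$, $\xi\in[-\pi,\pi]^n$, $\eta\in\C^N$.
\end{itemize}
These conditions force $L$ to be uniformly strongly elliptic. Conversely, every such $L$ has difference operators of every order $r$ that satisfy them. Indeed, one may replace the derivatives by difference quotients of order $r$, and add a large multiple of $h^{2j-2m}(-\Delta_h)^j$ with $2j\ge 2m+r$, where $\Delta_h$ is the standard discrete Laplacian.

Put $M:=\max(m+r,2m)$ and let $\cP$ be the space of polynomials of degree less than $M$. We denote by $T^h$ the convolution with a spline on the scale $h$ that reproduces $\cP$; it is defined in Section \ref{s:notation}.

We begin with the Dirichlet problem
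\begin{equation}\label{eq:dir}
Lu=f\quad\text{in }\Omega,\qquad \partial^\alpha u=g_\alpha\quad\text{on }\Gamma\text{ for }|\alpha|<m.
\end{equation}
The ghost points are the elements of $\Gamma^h:=\{x+hz:x\in\Omega^h,\ z\in\Z^n,\ |z|_\infty\le\ell\}\setminus\Omega^h$. For $y\in\Gamma^h$ let $y^*$ be a nearest point of $\Gamma$, and let $\langle\cdot\rangle_y$ denote the mean over $\Gamma_y:=\Gamma\cap Q_h(y^*)$ with respect to surface measure. Given a parameter $K$ and a function $V$ on $\Omega^h$, let $q_y[V,g]$ be the polynomial $q\in\cP$ that
\begin{equation}\label{eq:ls}
\text{minimizes}\quad\sum_{x\in\Omega^h\cap Q_{Kh}(y^*)}|q(x)-V(x)|^2\quad\text{subject to}\quad\langle\partial^\alpha q\rangle_y=\langle g_\alpha\rangle_y\ \text{ for }|\alpha|<m.
\end{equation}
The scheme is
\begin{equation}\label{eq:scheme}
L_hU=f^h\quad\text{in }\Omega^h,\qquad U(y)=q_y[U,g](y)\quad\text{for }y\in\Gamma^h.
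\end{equation}
Here $f^h(x):=T^hf(x)$ if the kernel of $T^h$ at $x$ is supported in $\Omega$. At the remaining points, which lie within $O(h)$ of $\Gamma$, we use a one-sided average $f^h(x):=\langle f,\psi_x\rangle$. We require that $\psi_x\in C_c^\infty(\Omega\cap Q_{Ch}(x))$, that $|\nabla^j\psi_x|\le Ch^{-n-j}$ for $j\le m$, and that $\int\psi_xq=q(x)$ for polynomials of degree less than $r-m$. A bump function times a suitable polynomial will do, and for $r\le m$ one may take $\psi_x=0$.

\begin{theorem}\label{t:dir}
Suppose that $Lv=0$ has no nonzero solution in $H^m_0(\Omega)$. There is a $K_0$ such that, for every $K\ge K_0$ and all sufficiently small $h$, the scheme \eqref{eq:scheme} is uniquely solvable and has the following property. Let $m\le s\le m+r$, let $u\in H^s(\Omega)$ solve \eqref{eq:dir}, and let $w\in H^s(\R^n)$ be any extension of $u$. Then
\begin{equation}\label{eq:main}
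\|T^hw-U\|_{H^m_h(\Omega^h)}\le Ch^{s-m}\|w\|_{H^s(\R^n)},
\end{equation}
with $C$ independent of $h$ and $w$. If $s>\frac n2$, then $T^hw$ may be replaced by $w$. If $s=m$, the left-hand side tends to zero as $h\to0$.
\end{theorem}

The extension does not enter the scheme, and it can be chosen with $\|w\|_{H^s(\R^n)}\le C\|u\|_{H^s(\Omega)}$. Nothing is assumed about the way in which $\Gamma$ meets the grid. For $L=(-\Delta)^m$ and $L_h=(-\Delta_h)^m$ we have $r=2$, so \eqref{eq:main} holds for $m\le s\le m+2$. In particular, the biharmonic stencil of \cite{MSS19} attains the rate $h^{s-2}$ for $2\le s\le4$ in every Lipschitz domain of every dimension, and the analogous statement holds for all polyharmonic operators. Our closure is different from the one in \cite{MSS19}, also in the cube.

For the same scheme we have a pointwise bound. We write $D^\beta$ for the forward difference quotients.

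\begin{theorem}\label{t:max}
In the situation of Theorem \ref{t:dir}, assume one of the following:
\begin{itemize}
\item[i)] $\Gamma$ is of class $C^1$;
\item[ii)] $n=2$;
\item[iii)] $m=N=1$;
\item[iv)] $\Omega$ is convex and the principal part of $L$ is $\Delta^2$.
\end{itemize}
Let $n<p<\infty$. If $K\ge K_0(p)$, $h$ is sufficiently small, $m\le s\le m+r$, and $w\in W^{s,p}(\R^n)$ is an extension of $u$, then
\[
\max_{|\beta|<m}\ \max_{\Omega^h}|D^\beta(w-U)|\le Ch^{s-m}\|w\|_{W^{s,p}(\R^n)}.
\]
In particular, $\max_{\Omega^h}|u-U|=O(h^r)$ if $u\in W^{m+r,p}(\Omega)$.
\end{theorem}

Our last result concerns other boundary conditions. Let $\cV$ be a closed subspace with $H^m_0(\Omega)\subset\cV\subset H^m(\Omega)$ that is invariant under multiplication by smooth scalar functions. Given $f\in\cV'$, we look for
\begin{equation}\label{eq:var}
u\in\cV\quad\text{with}\quad a(u,v)=\langle f,v\rangle\quad\text{for all }v\in\cV.
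\end{equation}
The choice $\cV=H^m(\Omega)$ gives the Neumann problem, the traction problem and the free plate. The choice $\cV=H^2(\Omega)\cap H^1_0(\Omega)$ gives the simply supported plate. One may also impose different conditions on different parts of $\Gamma$.

\begin{theorem}\label{t:var}
Suppose that $a(v,v)\ge c\|v\|^2_{H^m(\Omega)}$ for some $c>0$ and all $v\in\cV$. For all sufficiently small $h$, the scheme \eqref{eq:scheme2} of Section \ref{s:general} has the following properties.
\begin{itemize}
\item[i)] Its unknowns lie at grid points within distance $Ch$ of $\Omega$, and each equation involves only unknowns within distance $Ch$ of each other. At every point of $\Omega^h$ at distance more than $Ch$ from $\Gamma$ the equation is $L_hU=T^hf$.
\item[ii)] It has a unique solution $U$. If $m\le s\le m+r$ and $w\in H^s(\R^n)$ is an extension of the solution of \eqref{eq:var}, then \eqref{eq:main} holds. If $s>\frac n2$, then $T^hw$ may be replaced by $w$.
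\end{itemize}
\end{theorem}

\subsection{Outline of the proof}
Consider first Theorem \ref{t:dir}. After elimination of the ghost values, the operator of the scheme is $V\mapsto L_h(V+GV)$. Here $V$ vanishes outside $\Omega^h$ and $GV$ consists of the extrapolated values for $g=0$. Without $G$ the operator is stable, by a discrete G\aa rding inequality. The polynomial $q_y[V,0]$ vanishes to order $m$ near $y$, and it is an orthogonal projection of $V$. Hence $h^{-m}|GV(y)|$ is bounded by the root mean square of the $m$-th differences of $V$ over a cube of side $2Kh$. The ghost points make up only a fraction $O(1/K)$ of such a cube, and so
\[
\|GV\|_{H^m_h}\le CK^{-1/2}\|V\|_{H^m_h}.
\]
Thus $G$ can be absorbed. Treating a boundary correction as a perturbation goes back to Bramble, Dupont and Thom\'ee \cite{BDT72}, where the correction is small because the approximate boundary is very close to the true one. Here the distance is of order $h$, and the smallness comes from the width of the fit.

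The truncation error is estimated as in \cite{JS14,MSS19}, by writing it in divergence form and applying the Bramble--Hilbert lemma to the fluxes. All errors are linear in $w$ and make sense without boundary conditions on $w$. We can therefore interpolate between Sobolev spaces on $\R^n$, and no exceptional values of $s$ occur.

For Theorem \ref{t:max} we repeat the argument in Morrey norms, in which $G$ is still small. The scheme with zero ghost values inherits its stability in these norms from a Liouville theorem for the differential operator. This is shown by a blow-up argument in the manner of Simon \cite{Sim97}; a related compactness method for the discrete bilaplacian appears in \cite{MS19}.

For Theorem \ref{t:var} we replace the fluxes of $L_h$ near $\Gamma$ by those of a spline Galerkin method. The resulting form is close to $a$ on functions that are smooth on the scale of the grid. Oscillations near $\Gamma$ are controlled by a version of Burman's ghost penalty \cite{Bur10}. Oscillations away from $\Gamma$ are controlled by (A2), through a second test function. The two mechanisms are compatible because the penalty is switched off slowly. Essential boundary conditions are imposed in the spirit of Nitsche \cite{Nit71}, with conforming test functions on the right-hand side as in \cite{VZ18}.

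\subsection{Notation and preliminaries}\label{s:notation}
The constants $C,c>0$ never depend on $h$, and $h$ is always assumed to be small. They are also independent of the parameters $K$, $\Lambda$ and $\mu$ until these have been fixed; a dependence on $\Lambda$ is shown by a subscript. The spaces $H^s(\Omega)$ and $W^{s,p}(\Omega)$ consist of restrictions of functions on $\R^n$.

Let $\tau_zV(x):=V(x+hz)$, $D_i:=(\tau_{e_i}-1)/h$ and $(V,W):=\sum_{x\in(h\Z)^n}h^nV(x)\cdot W(x)$. A star denotes the adjoint for this product. For $A\subset\R^n$ put
\[
|V|_{k,A}^2:=\sum_{|\beta|=k}\ \sum_{x\in A\cap(h\Z)^n}h^n|D^\beta V(x)|^2,\qquad \|V\|^2_{k,A}:=\sum_{j\le k}|V|^2_{j,A}.
\]
We omit $A$ if $A=\R^n$, and we set $\|V\|_{H^m_h(\Omega^h)}:=\|V\|_{m,\Omega}$. Let $X^h$ be the space of grid functions that vanish outside $\Omega^h$. For $0\le\lambda<n$ we use the Morrey norms
\[
\|V\|_{k;\lambda}:=\sup_{x,\ R\ge h}R^{-\lambda/2}\|V\|_{k,Q_R(x)},\qquad
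\|F\|_{-m;\lambda}:=\sup_{x,\ R\ge h}\ \sup_W R^{-\lambda/2}(F,W),
\]
where $W$ ranges over the elements of $X^h$ that are supported in $Q_R(x)$ and satisfy $\|W\|_m\le1$. For $\lambda=0$ these are the discrete Sobolev norm and the dual norm, and this case suffices for Theorem \ref{t:dir}. For $w\in H^k(\R^n)$ we put $[w]_{k;\lambda}:=\sup_{x,R}R^{-\lambda/2}\|w\|_{H^k(Q_R(x))}$.

Since $\Omega$ is Lipschitz, there are $c_0,R_0\in(0,1)$ with the following property. For $x\in\Gamma$ and $R\le R_0$, both $Q_R(x)\cap\Omega$ and $Q_R(x)\setminus\overline\Omega$ contain a cube of side $2c_0R$, and $\Gamma\cap Q_R(x)$ has surface measure comparable to $R^{n-1}$. It follows that there is a $K_1\ge\ell+1$ such that, for $x\in\Gamma$ and $K_1h\le R\le R_0$,
\begin{alignat}{2}
\sum_{j\le m}R^{j-m}|V|_{j,Q_R(x)}&\le C|V|_{m,Q_R(x)}&\qquad&\text{for }V\in X^h,\label{eq:poincare}\\
\sup_{Q_R(x)}|q|&\le CR^{-n/2}\|q\|_{0,Q_R(x)\cap\Omega}&&\text{for }q\in\cP.\label{eq:poly}
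\end{alignat}
For \eqref{eq:poincare}, note that each $D^\beta V$ with $|\beta|<m$ vanishes on a fixed proportion of the cube, and apply the discrete Poincar\'e inequality repeatedly. For \eqref{eq:poly}, let $Q'$ be the interior cube. By equivalence of norms on $\cP$, we have $\sup_{Q_R(x)}(|q|+R|\nabla q|)\le CR^{-n/2}\|q\|_{L^2(Q')}$. Moreover $\|q\|_{L^2(Q')}\le C\|q\|_{0,Q'}+ChR^{n/2}\sup_{Q'}|\nabla q|$, and the last term can be absorbed if $K_1$ is large.

Let $\theta_j$ be the centered B-spline of degree $j-1$, and let $\theta(x):=\prod_i\theta_M(x_i)$. Choose a finite combination $\phi:=\sum_{z\in\Z^n}\kappa_z\theta(\cdot-z)$ with $\int\phi q=q(0)$ for all $q\in\cP$. This is possible because convolution with $\theta$ is invertible on $\cP$, and every functional on $\cP$ is a combination of evaluations at integer points. Then $\phi\in W^{m,\infty}(\R^n)$. We define
\[
T^hv(x):=h^{-n}\int\phi\Big(\frac{x-x'}h\Big)v(x')\ud x',\qquad S^hV(x'):=\sum_{x\in(h\Z)^n}\phi\Big(\frac{x-x'}h\Big)V(x).
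\]
These operators are adjoint to each other. Both reproduce $\cP$; for $S^h$ this is the classical identity $\sum_zq(z)\theta(\cdot-z)=q*\theta$. For $|\alpha|\le m$ we define $T^h_\alpha$ and $S^h_\alpha$ in the same way, with $\theta$ replaced by $\prod_i\theta_{M-\alpha_i}(x_i+\alpha_i/2)$ and with the same $\kappa_z$. Their kernels are bounded and compactly supported, and they reproduce constants. The formula $\theta_j'=\theta_{j-1}(\cdot+\frac12)-\theta_{j-1}(\cdot-\frac12)$ gives
\begin{equation}\label{eq:commute}
(-1)^{|\alpha|}T^h\partial^\alpha=(D^\alpha)^*T^h_\alpha,\qquad \partial^\alpha S^h=S^h_\alpha D^\alpha.
\end{equation}
With the fluxes $J_\alpha v:=\sum_\beta a_{\alpha\beta}\partial^\beta v$ we thus have
\begin{equation}\label{eq:TL}
T^hLv=\sum_{|\alpha|\le m}(D^\alpha)^*T^h_\alpha J_\alpha v.
\end{equation}

\section{A divergence form of the difference operator}\label{s:flux}

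Let $\cS^k$ be the set of finite sums of operators $b(x,h)\tau_zD^\beta$ with $|\beta|\le k$, $z\in\Z^n$ and $b\in C_b^\infty(\R^n\times[0,1])$.

\begin{lemma}\label{l:calculus}
\begin{itemize}
\item[i)] We have $\cS^k\cS^l\subset\cS^{k+l}$ and $h\cS^{k+1}\subset\cS^k$. If $P\in\cS^k$ with $k\ge1$ and $\eta\in C_b^\infty(\R^n)$ is scalar, then $[P,\eta]\in\cS^{k-1}$ and $[D^\beta,P]\in\cS^{k+|\beta|-1}$.
\item[ii)] Every $P\in\cS^{m+l}$ can be written as $\sum_{|\alpha|\le m}(D^\alpha)^*P_\alpha$ with $P_\alpha\in\cS^l$.
\item[iii)] If $P\in\cS^0$ and $Pq(x)=O(h^k)$ for every polynomial $q$ and every $x$, then $P\in h^k\cS^k$.
\end{itemize}
\end{lemma}

\begin{proof}
Part i) follows from $[D_i,b]=(D_ib)\tau_{e_i}$, $hD_i=\tau_{e_i}-1$ and $[\tau_z,\eta]\in h\cS^0$. Together with $D_i=-D_i^*\tau_{e_i}$, the first identity gives $\cS^{k+1}\subset\cS^k+\sum_iD_i^*\cS^k$. Part ii) follows by induction.

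For iii), choose $z_0\in\Z^n$ such that $z+z_0$ has nonnegative entries for every shift $\tau_z$ in $P$. Expanding $\tau_{z+z_0}=\prod_i(1+hD_i)^{(z+z_0)_i}$, we obtain a finite sum
\begin{equation}\label{eq:newton}
P=\sum_\gamma e_\gamma(x,h)\tau_{-z_0}(hD)^\gamma,\qquad e_\gamma\in C_b^\infty(\R^n\times[0,1]).
\end{equation}
The Newton polynomial $q_\gamma(t):=\frac1{\gamma!}\prod_i\prod_{0\le j<\gamma_i}(t_i-jh)$ satisfies $D^{\gamma'}q_\gamma(0)=\delta_{\gamma\gamma'}$. Therefore $h^{|\gamma|}e_\gamma(x,h)=P[q_\gamma(\cdot-x+hz_0)](x)$. The coefficients of $q_\gamma(\cdot-x+hz_0)$ are polynomials in $h$, so this is $O(h^k)$. For $|\gamma|\le k$, Taylor's formula in $h$ now gives $e_\gamma=h^{k-|\gamma|}\tilde e_\gamma$ with $\tilde e_\gamma\in C_b^\infty$. For $|\gamma|>k$ we have $(hD)^\gamma\in h^k\cS^k$ by i).
\end{proof}

The next lemma says that the fluxes of $L_h$ can be chosen to match those in \eqref{eq:TL} to the full order $r$.

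\begin{lemma}\label{l:flux}
There are operators $B_{\alpha\beta}=\sum_zb_{\alpha\beta z}(x,h)\tau_z\in\cS^0$ such that, with $F_\alpha:=\sum_{|\beta|\le m}B_{\alpha\beta}D^\beta$,
\begin{equation}\label{eq:fluxform}
L_h=\sum_{|\alpha|\le m}(D^\alpha)^*F_\alpha,\qquad |F_\alpha v(x)-T^h_\alpha J_\alpha v(x)|\le Ch^r\|v\|_{C^{m+r}(Q_{Ch}(x))}
\end{equation}
for all smooth $v$. Moreover, $\sum_zb_{\alpha\beta z}(x,0)=a_{\alpha\beta}(x)$.
\end{lemma}

\begin{proof}
Let $\tilde T_\alpha$ be a finite combination of shifts, with coefficients independent of $x$ and $h$, that agrees with $T^h_\alpha$ on polynomials of degree less than $r$. The operator $D^\beta$ is $\partial^\beta$ followed by convolution with a probability measure on the scale $h$. We invert this convolution on the same polynomials by a combination of shifts. This gives an operator $\tilde D^\beta\in\cS^{|\beta|}$ that agrees with $\partial^\beta$ on polynomials of degree less than $|\beta|+r$. Put $F^0_\alpha:=\tilde T_\alpha\sum_\beta a_{\alpha\beta}\tilde D^\beta\in\cS^m$. Then
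\[
F_\alpha^0v-T^h_\alpha J_\alpha v=\tilde T_\alpha\sum_\beta a_{\alpha\beta}(\tilde D^\beta-\partial^\beta)v+(\tilde T_\alpha-T^h_\alpha)J_\alpha v .
\]
The operators in parentheses commute with derivatives. By Taylor's formula, the derivatives of order $j$ of this expression at $x$ are therefore bounded by $Ch^r\|v\|_{C^{m+r+j}(Q_{Ch}(x))}$. With \eqref{eq:TL} we get
\[
\sum_\alpha(D^\alpha)^*F^0_\alpha v=T^hLv+O(h^r)=Lv+O(h^r).
\]
By (A1), Lemma \ref{l:calculus} iii) applies to $h^{2m}(L_h-\sum_\alpha(D^\alpha)^*F^0_\alpha)$ with $k=2m+r$. Using also part ii), we find $P_\alpha\in\cS^{m+r}$ with
\[
L_h-\sum_\alpha(D^\alpha)^*F^0_\alpha=h^r\sum_{|\alpha|\le m}(D^\alpha)^*P_\alpha.
\]
Then $F_\alpha:=F^0_\alpha+h^rP_\alpha$ belongs to $\cS^m$ and satisfies \eqref{eq:fluxform}. The last assertion follows by letting $h\to0$ in the estimate in \eqref{eq:fluxform}.
\end{proof}

In particular, for all grid functions $V$,
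\begin{equation}\label{eq:bounded}
\|L_hV\|_{-m;\lambda}\le C\|V\|_{m;\lambda}\le Ch^{-m}\|V\|_{0;\lambda}.
\end{equation}

\section{Stability for zero ghost values}\label{s:zero}

For $x_0\in\R^n$ we introduce the frozen operators
\[
L^{x_0}:=(-1)^m\sum_{|\alpha|=|\beta|=m}a_{\alpha\beta}(x_0)\partial^{\alpha+\beta},\qquad
L_h^{x_0}:=\sum_{|\alpha|=|\beta|=m}\sum_z(D^\alpha)^*b_{\alpha\beta z}(x_0,0)\tau_zD^\beta .
\]
Multiply the identity in \eqref{eq:fluxform} by $h^{2m}$, compare the coefficients of $\tau_z$ at $x_0$, and let $h\to0$. This shows that $L_h^{x_0}=h^{-2m}\sum_zc_z(x_0,0)\tau_z$. By (A2) and Parseval's identity,
\begin{equation}\label{eq:frozen}
(L_h^{x_0}V,V)\ge c|V|_m^2
\end{equation}
for finitely supported $V$. The following G\aa rding inequality is classical, compare \cite{Tho64}.

\begin{lemma}\label{l:garding}
For $V\in X^h$ we have $(L_hV,V)\ge c\|V\|_m^2-C\|V\|_{m-1}^2$.
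\end{lemma}

\begin{proof}
If $V$ is supported in $Q_t(x_0)$, then \eqref{eq:fluxform} gives
\[
|(L_hV,V)-(L_h^{x_0}V,V)|\le C(t+h)\|V\|_m^2+C\|V\|_m\|V\|_{m-1}.
\]
For a small fixed $t$ the claim follows from \eqref{eq:frozen}. In general, take finitely many smooth functions $\eta_j$, each supported in such a cube, with $\sum_j\eta_j^2=1$ on $\Omega$. By Lemma \ref{l:calculus} i) and ii),
\[
\Big|(L_hV,V)-\sum_j(L_h\eta_jV,\eta_jV)\Big|=\Big|\sum_j([L_h,\eta_j]V,\eta_jV)\Big|\le C\|V\|_{m-1}\|V\|_m.
\]
Since $\|V\|_m\le C\sum_j\|\eta_jV\|_m$, the lemma follows.
\end{proof}

We shall use the following compactness property. Let $V_j$ be functions on grids of mesh size tending to zero, with $\|V_j\|_{m,Q}$ bounded for each cube $Q$. Then there are a subsequence and a $v\in H^m_{\rm loc}(\R^n)$ such that the piecewise constant extensions of $D^\beta V_j$ converge to $\partial^\beta v$ in $L^2_{\rm loc}$, strongly for $|\beta|<m$ and weakly for $|\beta|=m$. The strong convergence comes from the Kolmogorov--Riesz criterion, and the limits are identified by summation by parts.

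\begin{lemma}\label{l:campanato}
Let $0\le\lambda<n$ and $h\le R\le1$. If $\|W\|_{1,Q_t(x)}\le t^{\lambda/2}$ for $R\le t\le2$, then
\[
R^{-n/2}\|W\|_{0,Q_R(x)}\le C\Big(1+\int_R^1t^{(\lambda-n)/2}\ud t\Big).
\]
\end{lemma}

\begin{proof}
Let $W_t$ be the mean of $W$ over the grid points of $Q_t(x)$. The discrete Poincar\'e inequality gives $t^{-n/2}\|W-W_t\|_{0,Q_t(x)}\le Ct^{1+(\lambda-n)/2}$, and hence the same bound for $|W_t-W_{2t}|$ if $t\le1$. Sum over $t=R,2R,4R,\dots$, and use that $|W_t|\le C$ for $1\le t\le2$.
\end{proof}

Let $x_j\in\Gamma$ converge to $x_\infty$, and let $R_j\to0$. Near $x_\infty$ the set $\Omega$ is, in rotated coordinates, the epigraph of a Lipschitz function. Along a subsequence the graph functions of $(\Omega-x_j)/R_j$ converge locally uniformly. We call the epigraph $\Omega_\infty$ of the limit a \emph{tangent domain} at $x_\infty$. Consider the following Liouville property.
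\begin{itemize}
\item[(H$_\lambda$)] Let $\Omega_\infty$ be a tangent domain at a point $x_\infty\in\Gamma$. If $v\in H^m_{\rm loc}(\R^n)$ vanishes outside $\Omega_\infty$, satisfies $L^{x_\infty}v=0$ in $\Omega_\infty$, and $\int_{Q_\rho(0)}|\nabla^mv|^2=O(\rho^\lambda)$ as $\rho\to\infty$, then $v=0$.
\end{itemize}

\begin{lemma}\label{l:stable}
Suppose that $Lv=0$ has no nonzero solution in $H^m_0(\Omega)$. Let $\lambda=0$, or let $0<\lambda<n$ and assume {\rm(H$_\lambda$)}. Then, for all sufficiently small $h$,
\[
\|V\|_{m;\lambda}\le C\|L_hV\|_{-m;\lambda}\qquad\text{for }V\in X^h.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the case $\lambda=0$.} This is a version of Schatz's argument \cite{Sch74}. If the claim fails, there are $h=h_j\to0$ and $V_j\in X^h$ with $\|V_j\|_m=1$ and $\|L_hV_j\|_{-m;0}\to0$. A subsequence converges to some $v\in H^m(\R^n)$ that vanishes outside $\overline\Omega$. As $\Omega$ is Lipschitz, $v\in H^m_0(\Omega)$. For $\varphi\in C_c^\infty(\Omega)$ the functions $B_{\alpha\beta}^*D^\alpha\varphi$ converge uniformly to $a_{\alpha\beta}^T\partial^\alpha\varphi$, by Lemma \ref{l:flux}. Hence $a(v,\varphi)=\lim(L_hV_j,\varphi)=0$, and so $v=0$. Thus $\|V_j\|_{m-1}\to0$, which contradicts Lemma \ref{l:garding}.

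\emph{Step 2: choice of a scale.} Now let $\lambda>0$. If the claim fails, there are $h=h_j\le j^{-2}$ and $V_j\in X^h$ with $\|V_j\|_{m;\lambda}>j^{n+1}\|L_hV_j\|_{-m;\lambda}$. We normalize $V_j$ so that
\begin{equation}\label{eq:normalize}
\sup_{x,\ R\ge jh}R^{-\lambda/2}\|V_j\|_{m,Q_R(x)}=1.
\end{equation}
Then $\|V_j\|_{m;\lambda}\le j^{\lambda/2}$, so $\|L_hV_j\|_{-m;\lambda}\to0$. Since $\Omega$ is bounded, Step 1 gives $\|V_j\|_m\to0$. Choose $x_j$ and $R_j\ge jh$ for which the quantity in \eqref{eq:normalize} is at least $\frac12$. Then $R_j\to0$.

After passing to a subsequence we are in one of two cases. In the \emph{boundary case}, $\dist(x_j,\Gamma)/R_j$ is bounded, and we replace $x_j$ by a nearest point of $\Gamma$. In the \emph{interior case}, this ratio tends to infinity and $x_j\in\Omega$. In both cases we may assume that $x_j\to x_\infty$. Lemma \ref{l:campanato}, applied to $D^\beta V_j$ with $|\beta|<m$, shows that for each fixed $\rho\ge1$
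\begin{equation}\label{eq:lower}
\|V_j\|_{m-1,Q_{\rho R_j}(x_j)}=o(R_j^{\lambda/2}).
\end{equation}
Here we used that $R^{(n-\lambda)/2}(1+\int_R^1t^{(\lambda-n)/2}\ud t)\to0$ as $R\to0$.

\emph{Step 3: rescaling.} Let $v_j(\xi):=R_j^{(n-\lambda)/2-m}V_j(x_j+R_j\xi)$. This function lives on a translated grid of mesh size $\epsilon_j:=h/R_j\le1/j$, to which its norms refer. Write $Q_\rho:=Q_\rho(0)$. By \eqref{eq:normalize} and \eqref{eq:lower} there is a $\rho_0\ge1$ such that
\begin{equation}\label{eq:growth}
|v_j|_{m,Q_\rho}\le\rho^{\lambda/2}\quad\text{for }\rho\ge1,\qquad\liminf_{j\to\infty}|v_j|_{m,Q_{\rho_0}}\ge\tfrac12.
\end{equation}
Fix $\rho\ge1$ and let $W\in X^h$ be supported in $Q_{\rho R_j}(x_j)$. Then $\|W\|_{m-1}\le C\rho R_j|W|_m$. With $Q:=Q_{2\rho R_j}(x_j)$, the divergence form \eqref{eq:fluxform} gives
\begin{align*}
|(L_h^{x_\infty}V_j,W)|&\le|(L_hV_j,W)|+\big(o(1)\|V_j\|_{m,Q}+C\|V_j\|_{m-1,Q}\big)|W|_m+C\|V_j\|_{m,Q}\|W\|_{m-1}\\
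&=o(R_j^{\lambda/2})|W|_m .
\end{align*}
After rescaling, this says that
\begin{equation}\label{eq:rescaled}
|(L^{x_\infty}_{\epsilon_j}v_j,W)|\le o(1)|W|_m\qquad\text{uniformly for $W$ supported in }Q_\rho\cap(\Omega-x_j)/R_j .
\end{equation}
In the interior case we subtract from $v_j$ a polynomial of degree less than $m$, so that $D^\beta v_j$ has mean zero on $Q_1$ for $|\beta|<m$. This does not affect \eqref{eq:growth} or \eqref{eq:rescaled}.

\emph{Step 4: the limit.} The norms $\|v_j\|_{m,Q_\rho}$ are bounded for each $\rho$, by \eqref{eq:poincare} in the boundary case and by the usual Poincar\'e inequality in the interior case. Let $v$ be the limit of a subsequence. It satisfies $\int_{Q_\rho}|\nabla^mv|^2\le C\rho^\lambda$ for $\rho\ge1$. In the boundary case, $v$ vanishes outside a tangent domain and solves $L^{x_\infty}v=0$ in it, so $v=0$ by (H$_\lambda$). In the interior case, $L^{x_\infty}v=0$ in $\R^n$. The interior estimate $\sup_{Q_{\rho/2}}|\nabla^mv|^2\le C\rho^{-n}\int_{Q_\rho}|\nabla^mv|^2$ gives $\nabla^mv=0$, and the normalization gives $v=0$. In both cases $\|v_j\|_{m-1,Q_\rho}\to0$ for every $\rho$.

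Finally, let $\eta\in C_c^\infty(\R^n)$ be equal to $1$ on $Q_{2\rho_0}$. For large $j$ the function $\eta^2v_j$ is admissible in \eqref{eq:rescaled}. By \eqref{eq:frozen} and Lemma \ref{l:calculus},
\[
c|\eta v_j|_m^2\le(L^{x_\infty}_{\epsilon_j}v_j,\eta^2v_j)+([L^{x_\infty}_{\epsilon_j},\eta]v_j,\eta v_j)\to0.
\]
This contradicts \eqref{eq:growth}.
\end{proof}

\section{Estimate of the ghost values}\label{s:ghost}

Let $K\ge K_1$ and $Kh\le R_0$. The constraints in \eqref{eq:ls} form a triangular system for the coefficients of a polynomial of degree less than $m$, so they can be satisfied. By \eqref{eq:poly} the minimizer $q_y[V,g]$ is unique, and it is linear in $(V,g)$. For $V\in X^h$ we define
\[
GV(y):=q_y[V,0](y)\quad\text{for }y\in\Gamma^h,\qquad GV:=0\quad\text{elsewhere},\qquad A_hV:=L_h(V+GV)|_{\Omega^h}.
\]
Thus $A_h$ is the operator of the scheme \eqref{eq:scheme} after elimination of the ghost values.

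\begin{lemma}\label{l:ghost}
Let $0\le\lambda<n$. With $C$ independent of $K$ and $h$,
\[
\|GV\|_{m;\lambda}\le CK^{-\min(1,n-\lambda)/2}\|V\|_{m;\lambda}\qquad\text{for }V\in X^h.
\]
\end{lemma}

\begin{proof}
Fix $y\in\Gamma^h$, and put $q:=q_y[V,0]$ and $Q:=Q_{Kh}(y^*)$. Both $y$ and $\Gamma_y$ lie in $Q':=Q_{(\ell+1)h}(y^*)\subset Q$. For $j<m$ every component of $\nabla^jq$ has mean zero on $\Gamma_y$, so $\sup_{Q'}|\nabla^jq|\le Ch\sup_{Q'}|\nabla^{j+1}q|$. Using this, Markov's inequality and \eqref{eq:poly}, we get
\[
|q(y)|\le Ch^m\sup_Q|\nabla^mq|\le CK^{-m}\sup_Q|q|\le CK^{-m}(Kh)^{-n/2}\|q\|_{0,Q\cap\Omega}.
\]
As $q$ is the orthogonal projection of $V$ onto a linear subspace, $\|q\|_{0,Q\cap\Omega}\le\|V\|_{0,Q}$. By \eqref{eq:poincare} this is at most $C(Kh)^m|V|_{m,Q}$. Therefore
\begin{equation}\label{eq:local}
h^{n-2m}|GV(y)|^2\le CK^{-n}|V|^2_{m,Q_{Kh}(y^*)}.
\end{equation}

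Each set $\Gamma_y$ has measure at least $ch^{n-1}$, and these sets have bounded overlap. Hence a cube $Q_R(x)$ with $R\ge h$ contains at most $C(R/h)^{n-1}$ ghost points. We sum \eqref{eq:local} over these points, assuming that $\|V\|_{m;\lambda}=1$. Suppose first that $R\ge Kh$. Then the cubes $Q_{Kh}(y^*)$ lie in $Q_{3R}(x)$, and each grid point belongs to at most $CK^{n-1}$ of them. Thus
\[
h^{-2m}\|GV\|^2_{0,Q_R(x)}\le CK^{-1}|V|^2_{m,Q_{3R}(x)}\le CK^{-1}R^\lambda .
\]
If instead $h\le R\le Kh$, then
\[
h^{-2m}\|GV\|^2_{0,Q_R(x)}\le C(R/h)^{n-1}K^{-n}(Kh)^\lambda=C(R/h)^{n-1-\lambda}K^{\lambda-n}R^\lambda\le C\max(K^{-1},K^{\lambda-n})R^\lambda .
\]
The second inequality in \eqref{eq:bounded} completes the proof.
\end{proof}

\begin{lemma}\label{l:Astable}
Under the assumptions of Lemma \ref{l:stable} there is a $K_0$ such that, for $K\ge K_0$ and all sufficiently small $h$,
\[
\|V\|_{m;\lambda}\le C\|A_hV\|_{-m;\lambda}\qquad\text{for }V\in X^h.
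\]
\end{lemma}

\begin{proof}
By Lemma \ref{l:stable} and \eqref{eq:bounded}, $\|V\|_{m;\lambda}\le C\|A_hV\|_{-m;\lambda}+C\|GV\|_{m;\lambda}$, where $C$ does not depend on $K$. By Lemma \ref{l:ghost} the last term is at most $\frac12\|V\|_{m;\lambda}$ for large $K$.
\end{proof}

\section{A closure for general boundary conditions}\label{s:general}

In this section we work under the assumptions of Theorem \ref{t:var}. We first need a local way to measure the violation of the essential boundary conditions.

\begin{lemma}\label{l:Z}
There is a linear operator $Z^h$ on $H^m(\Omega)$ such that $v-Z^hv\in\cV$ for all $v$, $Z^hv=0$ for $v\in\cV$, and
\begin{equation}\label{eq:Z}
\|Z^hv\|_{H^m(\Omega)}\le C\sum_{j\le m}h^{j-m}\|\nabla^jv\|_{L^2(\Omega)}.
\end{equation}
Moreover, $Z^hv$ vanishes at distance more than $2h$ from the support of $v$.
\end{lemma}

\begin{proof}
Take a smooth partition of unity $(\zeta_x)_{x\in(h\Z)^n}$ with $\zeta_x\in C_c^\infty(Q_h(x))$ and $|\nabla^j\zeta_x|\le Ch^{-j}$. Consider the Hilbert space of functions on $\Omega\cap Q_h(x)$ with square integrable weak derivatives up to order $m$, with the squared norm $\sum_{j\le m}h^{2(j-m)}\|\nabla^jv\|^2_{L^2}$. The functions $v$ with $\zeta_xv\in\cV$ form a closed subspace. Let $Z_xv$ be the component of $v$ orthogonal to it, and put $Z^hv:=\sum_x\zeta_xZ_xv$. Then $v-Z^hv=\sum_x\zeta_x(v-Z_xv)\in\cV$. If $v\in\cV$, then $\zeta_xv\in\cV$ and so $Z_xv=0$. The bound follows from the Leibniz rule, because $Z_x$ is a contraction. The last assertion is clear.
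\end{proof}

For natural boundary conditions $Z^h=0$. In the other cases, any operator with the properties in Lemma \ref{l:Z} can be used.

Let $\ell_0$ be a bound, in units of $h$, for the reach of the operators $B_{\alpha\beta}$, $T^h_\alpha$ and $S^h_\alpha$. Put $\delta(x):=\dist(x,\R^n\setminus\Omega)$ and
\[
\Omega^h_+:=\{x\in(h\Z)^n:\dist(x,\Omega)\le\ell_0h\},\qquad\Omega^h_-:=\{x\in(h\Z)^n:\delta(x)>3\ell_0h\}.
\]
Let $\Lambda\ge8\ell_0+2M$ be an integer. The unknowns are the values of $U$ at the points $x+hz$ with $x\in\Omega^h_+$, $z\in\Z^n$ and $|z|_\infty\le\Lambda$. For $x\in\Omega^h_+$ let $\pi_xU\in\cP$ be the least-squares fit of $U$ on these $(2\Lambda+1)^n$ points, and put
\[
\Theta_zU(x):=(U-\pi_xU)(x+hz),\qquad\Theta U:=(\Theta_zU)_{|z|_\infty\le\Lambda}.
\]
Each $\Theta_z$ is a combination of shifts with constant scalar coefficients, and it annihilates $\cP$. In its expansion \eqref{eq:newton}, therefore, only terms with $|\gamma|\ge M\ge2m$ occur. Hence there are combinations of shifts $\Theta_{z\beta\beta'}$, again with constant coefficients, such that
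\begin{equation}\label{eq:Theta}
\Theta_z=h^{2m}\sum_{|\beta|=|\beta'|=m}\Theta_{z\beta\beta'}D^{\beta'}D^\beta .
\end{equation}
Given $K$, let $\omega:=\min\big(1,(3-\delta/(Kh))_+\big)$. We define the flux defect and the penalty
\begin{align*}
d_h(U,V)&:=\sum_{|\alpha|\le m}\ \sum_{x\in\Omega^h_-}h^n\big(F_\alpha U-T^h_\alpha J_\alpha S^hU\big)(x)\cdot D^\alpha V(x),\\
j_h(U,V)&:=h^{-2m}\sum_{x\in\Omega^h_+}h^n\omega(x)^2\,\Theta U(x)\cdot\Theta V(x).
\end{align*}
With a further parameter $\mu>0$, we put
\[
a_h(U,V):=a\big(S^hU,(1-Z^h)S^hV\big)+d_h(U,V)+\mu j_h(U,V)+\mu\big(Z^hS^hU,Z^hS^hV\big)_{H^m(\Omega)} .
\]
The scheme is
\begin{equation}\label{eq:scheme2}
a_h(U,V)=\big\langle f,(1-Z^h)S^hV\big\rangle\qquad\text{for all }V.
\end{equation}

By \eqref{eq:commute} we have $a(S^hU,S^hV)=\sum_\alpha\big(T^h_\alpha(1_\Omega J_\alpha S^hU),D^\alpha V\big)$. If $V$ is supported where $\delta>(3\ell_0+m)h$, then $S^hV\in H^m_0(\Omega)$, so $Z^hS^hV=0$, and Lemma \ref{l:flux} gives
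\begin{equation}\label{eq:interior}
a_h(U,V)=(L_hU,V)+\mu j_h(U,V),\qquad\langle f,(1-Z^h)S^hV\rangle=(T^hf,V).
\end{equation}
The penalty term vanishes if, in addition, $\delta>(3K+\Lambda)h$ on the support of $V$. Taking for $V$ the functions supported at one grid point, we see that \eqref{eq:scheme2} has property i) of Theorem \ref{t:var} once the parameters are fixed.

We shall prove stability in the norm
\[
\|U\|_*^2:=\|S^hU\|^2_{H^m(\Omega)}+Y(U)^2+\|Z^hS^hU\|^2_{H^m(\Omega)},\qquad Y(U):=h^{-m}\|\Theta U\|_{0,\Omega^h_+}.
\]
This is indeed a norm: if $\|U\|_*=0$, then each $\pi_xU$ agrees with $U$ on its patch and vanishes on an open subset of $\Omega$.

\begin{lemma}\label{l:smooth}
If $\Lambda h\le R_0$, then
\begin{gather}
\|U\|_{m,\Omega^h_+}+\Lambda h\|U\|_{m+1,\Omega^h_+}\le C\|S^hU\|_{H^m(\Omega)}+C_\Lambda Y(U),\label{eq:equiv}\\
|d_h(U,U)|\le C\Lambda^{-1}\|S^hU\|_{H^m(\Omega)}^2+C_\Lambda Y(U)^2.\label{eq:defect}
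\end{gather}
\end{lemma}

\begin{proof}
Let $x\in\Omega^h_+$, $q:=\pi_xU$ and $A_x:=\Omega\cap Q_{\Lambda h/2}(x)$. The set $A_x$ contains a cube of side $c\Lambda h$. By equivalence of norms on $\cP$ and Markov's inequality,
\[
\sum_{|\beta|\le m}|D^\beta q(x)|+\Lambda h\sum_{|\beta|\le m+1}|D^\beta q(x)|\le C(\Lambda h)^{-n/2}\|q\|_{H^m(A_x)} .
\]
On $A_x$ the function $S^hU-q=S^h(U-q)$ depends only on $\Theta U(x)$. Hence
\[
\|q\|_{H^m(A_x)}\le\|S^hU\|_{H^m(A_x)}+C_\Lambda h^{n/2-m}|\Theta U(x)|.
\]
Moreover, $|D^\beta(U-q)(x)|\le Ch^{-|\beta|}|\Theta U(x)|$ for $|\beta|\le m+1$. We square these bounds, multiply by $h^n$ and sum over $x$. Each point of $\Omega$ lies in at most $C\Lambda^n$ of the sets $A_x$, so \eqref{eq:equiv} follows.

By \eqref{eq:commute}, $F_\alpha U-T^h_\alpha J_\alpha S^hU=\sum_\beta(B_{\alpha\beta}-T^h_\alpha a_{\alpha\beta}S^h_\beta)D^\beta U$. The operator in parentheses is a combination of shifts with bounded coefficients and reach at most $2\ell_0h$. At $x$ its coefficients add up to $\sum_zb_{\alpha\beta z}(x,h)-T^h_\alpha a_{\alpha\beta}(x)$, which is $O(h)$ by Lemma \ref{l:flux}. Therefore $|d_h(U,U)|\le Ch\|U\|_{m+1,\Omega^h_+}\|U\|_{m,\Omega^h_+}$, and \eqref{eq:defect} follows from \eqref{eq:equiv}.
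\end{proof}

\begin{lemma}\label{l:infsup}
There are $\Lambda$, $\mu$ and $K$, independent of $h$, such that for all sufficiently small $h$ and all $U$
\[
\|U\|_*\le C\sup_{V\ne0}\frac{a_h(U,V)}{\|V\|_*}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: testing with $U$.} Let $v:=S^hU$ and $v':=v-Z^hv\in\cV$. By coercivity and Young's inequality,
\[
a(v,v')=a(v',v')+a(Z^hv,v')\ge c\|v\|^2_{H^m(\Omega)}-C\|Z^hv\|^2_{H^m(\Omega)}.
\]
We now fix $\Lambda$ so large that the first term in \eqref{eq:defect} can be absorbed. Then there are $c_1,C_1>0$, independent of $\mu$ and $K$, such that
\begin{equation}\label{eq:test1}
a_h(U,U)\ge c_1\|U\|_*^2-C_1Y(U)^2+\mu j_h(U,U)+(\mu-C_1)\|Z^hv\|^2_{H^m(\Omega)}.
\end{equation}
We fix $\mu:=C_1$. By \eqref{eq:equiv} we also have $\|U\|_{m,\Omega^h_+}\le C\|U\|_*$.

\emph{Step 2: testing with a high-order difference of $U$.} Let $\chi:=\min\big(1,(\delta/(Kh)-1)_+\big)$. Then $\chi^2+\omega^2\ge1$, so
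\begin{equation}\label{eq:Ysplit}
Y(U)^2\le h^{-2m}\|\chi\Theta U\|_0^2+j_h(U,U).
\end{equation}
The functions $\chi$ and $\omega$ change by at most $1/K$ between neighbouring grid points. Consequently their commutators with any fixed operator in $\cS^0$ have norm $O(1/K)$ with respect to $\|\cdot\|_0$. We take $K$ so large that all stencils applied near the support of $\chi$ in this step stay inside $\Omega^h_-$. For $|\beta|=m$ put $u_\beta:=D^\beta U$ and $\Xi_\beta:=h^mD^\beta\in\cS^0$, and let
\[
V:=h^m\sum_{|\beta|=m}\Xi_\beta^*(\chi^2u_\beta).
\]
Then \eqref{eq:interior} applies to $V$, and $\|V\|_*\le Ch^{-m}\|V\|_0\le C\|U\|_*$. We write $\simeq$ for equality up to an error of at most $C(K^{-1}+h)\|U\|_*^2$.

By Lemma \ref{l:calculus} i), $h^{2m}[D^\beta,L_h]\in h\cS^m$. Since also $h^{2m}L_h\in\cS^0$, we obtain
\[
(L_hU,V)=\sum_\beta h^{2m}(D^\beta L_hU,\chi^2u_\beta)\simeq\sum_\beta h^{2m}(L_hu_\beta,\chi^2u_\beta)\simeq\sum_\beta h^{2m}(L_h\chi u_\beta,\chi u_\beta).
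\]
By Lemma \ref{l:garding}, the last sum is at least $c\sum_\beta h^{2m}|\chi u_\beta|_m^2-Ch^2\|U\|_*^2$. On the other hand, \eqref{eq:Theta} shows that $h^{-m}\chi\Theta_zU=\chi\sum_{\beta,\beta'}\Theta_{z\beta\beta'}\Xi_{\beta'}u_\beta$. Commuting $\chi$ to the right gives
\[
h^{-m}\|\chi\Theta U\|_0\le C\sum_\beta h^m|\chi u_\beta|_m+CK^{-1}\|U\|_* .
\]
For the penalty term put $W_z:=h^{-m}\Theta_zU$. Then $\|W_z\|_{0,\Omega^h_+}\le\|U\|_*$ and $\Theta_zu_\beta=\Xi_\beta W_z$. Hence
\[
j_h(U,V)=\sum_{z,\beta}\big(\omega^2W_z,\Theta_z\Xi_\beta^*(\chi^2u_\beta)\big)\simeq\sum_{z,\beta}\big(\omega\chi\,\Xi_\beta W_z,\omega\chi\,\Theta_zu_\beta\big)=\sum_{z,\beta}\|\omega\chi\,\Xi_\beta W_z\|_0^2\ge0 .
\]
Altogether there is a $c_2>0$, independent of $K$, with
\begin{equation}\label{eq:test2}
a_h(U,V)\ge c_2h^{-2m}\|\chi\Theta U\|_0^2-C(K^{-1}+h)\|U\|_*^2 .
\end{equation}

\emph{Step 3: conclusion.} From \eqref{eq:test1}, \eqref{eq:Ysplit} and \eqref{eq:test2} we get
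\[
a_h\Big(U,U+\frac{C_1}{c_2}V\Big)\ge\big(c_1-C(K^{-1}+h)\big)\|U\|_*^2.
\]
It remains to fix $K$ large and to take $h$ small.
\end{proof}

\section{Proofs of the main theorems}\label{s:proofs}

From now on the parameters of the two schemes are fixed, and constants may depend on them. Let $w\in H^m(\R^n)$. We use it to generate Dirichlet data $f:=Lw|_\Omega$ and $g_\alpha:=\partial^\alpha w|_\Gamma$, and we define
\begin{alignat*}{2}
\Phi_\alpha&:=F_\alpha T^hw-T^h_\alpha J_\alpha w&\qquad&\text{on }(h\Z)^n,\\
\varepsilon&:=T^hLw-f^h&&\text{on }\Omega^h,\\
\sigma(y)&:=T^hw(y)-q_y[T^hw,g](y)&&\text{for }y\in\Gamma^h.
\end{alignat*}
The last two functions are extended by zero. Note that $\varepsilon$ is supported within distance $Ch$ of $\Gamma$.

\begin{lemma}\label{l:trunc}
Let $k$ be an integer with $m\le k\le m+r$, and let $w\in H^k(\R^n)$. Then for $x\in(h\Z)^n$
\[
|\Phi_\alpha(x)|+h^m|\varepsilon(x)|+h^{-m}|\sigma(x)|+h^{-m}|\Theta T^hw(x)|\le Ch^{k-m-n/2}\|w\|_{H^k(Q_{Ch}(x))}.
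\]
Moreover, $e:=S^hT^hw-w$ satisfies $\sum_{j\le m}h^{j-m}\|\nabla^je\|_{L^2(\R^n)}\le Ch^{k-m}\|w\|_{H^k(\R^n)}$.
\end{lemma}

\begin{proof}
Let $Q:=Q_{Ch}(x)$. By the Bramble--Hilbert lemma (see \cite{DS80}) there is a polynomial $q$ of degree less than $k$ with
\begin{equation}\label{eq:BH}
\|\nabla^j(w-q)\|_{L^2(Q)}\le Ch^{k-j}\|\nabla^kw\|_{L^2(Q)}\qquad\text{for }j\le k.
\end{equation}
The inverse inequality for polynomials gives $\|q\|_{C^{m+r}(Q)}\le Ch^{-n/2}\|w\|_{H^k(Q)}$. Each of the four terms in the first assertion is the modulus of a linear functional $\mathcal F$ of $w|_Q$. Writing $w=(w-q)+q$, we see that it suffices to check
\begin{equation}\label{eq:two}
|\mathcal Fv|\le Ch^{-n/2}\sum_{j\le m}h^{j-m}\|\nabla^jv\|_{L^2(Q)},\qquad|\mathcal Fq|\le Ch^r\|q\|_{C^{m+r}(Q)},
\end{equation}
for $v\in H^m(Q)$ and polynomials $q$ of degree less than $m+r$.

For $\Phi_\alpha(x)$ the first bound holds because the kernels are bounded, and the second is \eqref{eq:fluxform}, since $T^hq=q$. For $h^{-m}\Theta T^hw(x)$ the first bound is clear and $\mathcal Fq=0$.

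Consider $h^m\varepsilon(x)$. The kernel of $T^h$ and the function $\psi_x$ have $H^m$ norms at most $Ch^{-m-n/2}$, which gives the first bound. Both reproduce the value at $x$ of polynomials of degree less than $r-m$. Taylor expansion of $Lq$ therefore gives $|\mathcal Fq|\le Ch^{\max(m,r)}\|Lq\|_{C^r(Q)}$, and $\|Lq\|_{C^r(Q)}\le C\|q\|_{C^{m+r}(Q)}$ because of the degree of $q$.

Finally consider $h^{-m}\sigma(y)$. It vanishes on $\cP$. The scaled trace inequality gives
\[
|\langle\partial^\alpha v\rangle_y|\le Ch^{-n/2}\big(\|\partial^\alpha v\|_{L^2(Q)}+h\|\nabla\partial^\alpha v\|_{L^2(Q)}\big)\qquad\text{for }|\alpha|<m.
\]
Let $q'$ be the polynomial of degree less than $m$ with the same means as $v$. Solving the triangular system, we find $\sup_Q|q'|\le C\sum_{|\alpha|<m}h^{|\alpha|}|\langle\partial^\alpha v\rangle_y|$. The fitted polynomial is $q'+q_y[T^hv-q',0]$, and the second summand is an orthogonal projection of $T^hv-q'$. The first bound in \eqref{eq:two} now follows from \eqref{eq:poly}.

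The operator $S^hT^h$ reproduces $\cP$, has reach $Ch$, and maps $L^2$ to $H^j$ with norm at most $Ch^{-j}$ for $j\le m$. The bound for $e$ follows by applying \eqref{eq:BH} around each grid cell and summing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dir}]
Let $\lambda=0$, or let $\lambda$ be as in Lemma \ref{l:stable}; the second case will be needed for Theorem \ref{t:max}. Take $K_0$ from Lemma \ref{l:Astable}. Then $A_h$ is injective, so the square linear system \eqref{eq:scheme} is uniquely solvable.

Let $E\in X^h$ be equal to $T^hw-U$ on $\Omega^h$. By the linearity of $q_y$ we have $T^hw-U=GE+\sigma$ on $\Gamma^h$. Thus the error on $\Omega^h\cup\Gamma^h$, extended by zero, is $\tilde E:=E+GE+\sigma$. From \eqref{eq:TL} and \eqref{eq:fluxform} we obtain the error equation
\[
A_hE=L_hT^hw-f^h-L_h\sigma=\sum_{|\alpha|\le m}(D^\alpha)^*\Phi_\alpha+\varepsilon-L_h\sigma\qquad\text{in }\Omega^h.
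\]
By \eqref{eq:poincare}, with $R$ a fixed multiple of $h$, every $W\in X^h$ satisfies $\|W\|_{0,\operatorname{supp}\varepsilon}\le Ch^m\|W\|_m$. Together with \eqref{eq:bounded} and Lemma \ref{l:trunc}, this gives
\[
\|A_hE\|_{-m;\lambda}\le C\Big(\sum_\alpha\|\Phi_\alpha\|_{0;\lambda}+h^m\|\varepsilon\|_{0;\lambda}+h^{-m}\|\sigma\|_{0;\lambda}\Big)\le Ch^{k-m}[w]_{k;\lambda}
\]
for every integer $k$ with $m\le k\le m+r$. Lemmas \ref{l:Astable} and \ref{l:ghost} now yield
\begin{equation}\label{eq:morreyerror}
\|\tilde E\|_{m;\lambda}\le Ch^{k-m}[w]_{k;\lambda}.
\end{equation}

Take $\lambda=0$. The map $w\mapsto\tilde E$ is linear and is defined on all of $H^m(\R^n)$. Interpolation between $H^m(\R^n)$ and $H^{m+r}(\R^n)$ gives $\|\tilde E\|_m\le Ch^{s-m}\|w\|_{H^s(\R^n)}$, which implies \eqref{eq:main}. The convergence for $s=m$ follows from the density of $H^{m+r}(\R^n)$ in $H^m(\R^n)$.

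Let $s>\frac n2$. The Sobolev embedding and scaling give $\|v\|_0^2\le C\int(1+|h\xi|^2)^s|\hat v(\xi)|^2\ud\xi$. We apply this to $v=w-T^hw$ and use that $|1-\hat\phi(\xi)|\le C\min(1,|\xi|^M)$ and $s\le M$. The result is
\begin{equation}\label{eq:pointvalues}
\|w-T^hw\|_m\le Ch^{-m}\|w-T^hw\|_0\le Ch^{s-m}\|w\|_{H^s(\R^n)}.
\end{equation}
Hence $T^hw$ may be replaced by $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:max}]
Since $p>n$, Lemma \ref{l:liouville} provides a $\lambda$ with $n-2<\lambda\le n-\frac{2n}p$ for which (H$_\lambda$) holds. We take the corresponding $K_0$. Multiplying $w$ by a fixed cut-off function, equal to $1$ near $\overline\Omega$, we may assume that it is supported in a fixed ball. H\"older's inequality then gives $[w]_{k;\lambda}\le C\|w\|_{W^{k,p}(\R^n)}$.

For $|\beta|<m$ we apply Lemma \ref{l:campanato} to $D^\beta\tilde E$ with $R=h$. The integral there is bounded because $\lambda>n-2$. Hence \eqref{eq:morreyerror} gives
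\[
\max|D^\beta\tilde E|\le Ch^{k-m}\|w\|_{W^{k,p}(\R^n)}.
\]
By the Bramble--Hilbert lemma and the Sobolev embedding, $\sup|w-T^hw|\le Ch^{k-n/p}\|w\|_{W^{k,p}(\R^n)}$. The differences of $w-T^hw$ of order less than $m$ therefore satisfy the same bound as those of $\tilde E$. This proves the theorem for integer $s$. The other values follow by real interpolation between consecutive integers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:var}]
Fix the parameters as in Lemma \ref{l:infsup}. Property i) was checked after \eqref{eq:interior}, and unique solvability follows from the lemma. Let $e=S^hT^hw-w$. Since $w|_\Omega=u$ solves \eqref{eq:var} and $Z^hu=0$, we have
\[
a_h(T^hw-U,V)=a\big(e,(1-Z^h)S^hV\big)+d_h(T^hw,V)+\mu j_h(T^hw,V)+\mu\big(Z^he,Z^hS^hV\big)_{H^m(\Omega)}.
\]
The flux in $d_h(T^hw,V)$ equals $\Phi_\alpha-T^h_\alpha J_\alpha e$. By \eqref{eq:Z} and \eqref{eq:equiv}, the right-hand side is thus at most $C\mathcal E(w)\|V\|_*$, where
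\[
\mathcal E(w):=\sum_{j\le m}h^{j-m}\|\nabla^je\|_{L^2(\R^n)}+\sum_{|\alpha|\le m}\|\Phi_\alpha\|_0+h^{-m}\|\Theta T^hw\|_0 .
\]
Each term is the norm of a linear function of $w\in H^m(\R^n)$. Lemma \ref{l:trunc} and interpolation give $\mathcal E(w)\le Ch^{s-m}\|w\|_{H^s(\R^n)}$. By Lemma \ref{l:infsup} the same bound holds for $\|T^hw-U\|_*$. Now \eqref{eq:equiv} implies \eqref{eq:main}, and \eqref{eq:pointvalues} gives the last assertion.
\end{proof}

\begin{remark}
By Lemma \ref{l:Astable} and \eqref{eq:bounded}, the Euclidean condition number of $A_h$ is $O(h^{-2m})$, however the boundary cuts the grid. The proof of that lemma also shows how to solve \eqref{eq:scheme}. If one alternately computes the ghost values from the current iterate and solves the interior equations, the error in the norm $\|\cdot\|_m$ is at least halved in each step.
\end{remark}

\begin{remark}
In \eqref{eq:ls} the means over $\Gamma_y$ can be replaced by the values at $y^*$, which is closer to the practice in \cite{CLP20,GPR25}. The proof of Lemma \ref{l:ghost} does not change. In Lemma \ref{l:trunc} one uses the Sobolev embedding instead of the trace inequality. So \eqref{eq:main} remains true for integers $s$ with $m-1+\frac n2<s\le m+r$ and $s\ge m$.
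\end{remark}

\begin{remark}
We have not estimated $K_0$, and our results do not say that the particular small fitting regions used in existing codes are stable. Neither of our schemes is symmetric in general. When essential and natural conditions are combined, the operator $Z^h$ of Lemma \ref{l:Z} is given by local variational problems and not by a formula.
\end{remark}

\appendix
\section{Liouville theorems}

\begin{lemma}\label{l:liouville}
In each of the cases i)--iv) of Theorem \ref{t:max} there is a $\lambda_0>n-2$ such that {\rm(H$_\lambda$)} holds for $0<\lambda<\lambda_0$.
\end{lemma}

\begin{proof}
Let $\Omega_\infty$ and $v$ be as in (H$_\lambda$), and put $Q_\rho:=Q_\rho(0)$ and $I(\rho):=\int_{Q_\rho}|\nabla^mv|^2$. The Lipschitz constants of the tangent domains are uniformly bounded, and $0\in\partial\Omega_\infty$. Thus $v$ vanishes on a cone of fixed aperture with vertex $0$. In particular $\|v\|^2_{L^2(Q_\rho)}\le C\rho^{2m}I(\rho)$, and it suffices to show that $\nabla^mv=0$.

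i) Here $\Omega_\infty$ is a half-space. The boundary regularity estimate for strongly elliptic systems with constant coefficients \cite{Nir55} gives $\sup_{\Omega_\infty\cap Q_{\rho/2}}|\nabla^mv|^2\le C\rho^{-n}I(\rho)$. Letting $\rho\to\infty$, we see that $\lambda_0=n$ works.

ii) We use Widman's hole-filling argument \cite{Wid71}. Let $a^0$ be the bilinear form of $L^{x_\infty}$ on $\R^n$. Let $\eta\in C_c^\infty(Q_{2\rho})$ be equal to $1$ on $Q_\rho$, with $|\nabla^j\eta|\le C\rho^{-j}$. Since $a^0(v,\eta^2v)=0$, strong ellipticity gives
\[
cI(\rho)\le a^0(\eta v,\eta v)-a^0(v,\eta^2v)\le C\sum_{j\le m}\rho^{2(j-m)}\int_{Q_{2\rho}\setminus Q_\rho}|\nabla^jv|^2\le C\big(I(2\rho)-I(\rho)\big).
\]
The second inequality holds because the two integrands agree on $Q_\rho$. The third is the Poincar\'e inequality on the annulus, on a fixed proportion of which $v$ vanishes. Hence $I(2\rho)\ge2^{\lambda_0}I(\rho)$ for some $\lambda_0>0=n-2$. For $\lambda<\lambda_0$ this forces $I=0$.

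iii) The boundary H\"older estimate for scalar equations under an exterior cone condition \cite[Theorems 8.25 and 8.27]{GT01} gives a $\kappa>0$, uniform in $\Omega_\infty$ and $x_\infty$, such that
\[
\sup_{Q_t}|v|\le C(t/\rho)^\kappa\rho^{-n/2}\|v\|_{L^2(Q_\rho)}\le C(t/\rho)^\kappa\rho^{1-n/2}I(\rho)^{1/2}\qquad\text{for }t\le c\rho .
\]
We can take $\lambda_0=\min(n,n-2+2\kappa)$.

iv) Here $\Omega_\infty$ is convex. Let $B_R$ be the Euclidean ball of radius $R$ about $0$. Mayboroda and Maz'ya \cite[Theorem 1.1]{MM08} proved the following. Let $\Omega'$ be a bounded convex domain with $0\in\partial\Omega'$ and diameter greater than $10R$. If $v'\in H^2_0(\Omega')$ and $\Delta^2v'\in C_c^\infty(\Omega'\setminus B_{10R})$, then on $\Omega'\cap B_{R/5}$ the Hessian of $v'$ is bounded by $C(n)R^{-2}$ times the root mean square of $v'$ over $\Omega'\cap(B_{5R}\setminus B_{R/2})$.

We take $\Omega':=\Omega_\infty\cap B_{100R}$ and $v':=\eta v$, where $\eta\in C_c^\infty(B_{30R})$ equals $1$ on $B_{20R}$. Since $v$ is biharmonic in $\Omega_\infty$, we have $\Delta^2v'=\sum_{|\alpha|\le2}\partial^\alpha f_\alpha$ in $\Omega'$, with $f_\alpha\in L^2(\Omega')$ vanishing on $B_{20R}$. Approximate the $f_\alpha$ in $L^2$ by functions in $C_c^\infty(\Omega'\setminus\overline B_{10R})$. The corresponding solutions converge in $H^2_0(\Omega')$, so the estimate also holds for $v'$. It gives $|\nabla^2v|^2\le CR^{-n}I(5R)$ on $\Omega_\infty\cap B_{R/5}$. Again $\lambda_0=n$ works.
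\end{proof}

\end{document}
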